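\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage[right=3cm,left=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}
\newenvironment{demo}[1][Proof]{\noindent\emph{\textbf{#1:}}}{\hfill$\square$\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\topic}[1]{\medskip\noindent{\bf $\rhd$ #1}\\}
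\newcommand{\step}[1]{\medskip\noindent{\it $\rhd$ #1}\\}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Balanced synchrony patterns in neural networks, without genericity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joly and Percie du Sert proved that the synchrony patterns of a coupled cell network are balanced for a Baire-generic vector field. A theorem of this kind cannot be applied to a given model. We remove the genericity for the classical models of neural networks, made of leaky linear dynamics and of logistic or $\tanh$ sigmoids, such as the Hopfield, Wilson--Cowan and Jansen--Rit equations.

For every graph, every value of the parameters and every solution, the pattern of synchrony and anti-synchrony of the non-constant cells is balanced. For Hopfield networks, the whole synchrony pattern is balanced, equilibria included, for all but finitely many values of a uniform input current. Moreover, the non-constant signal of one neuron on an arbitrarily short time interval determines the reduced network which drives it, with its size, its parameters and its hidden signals.

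These results follow from a transcendence theorem: a polynomial relation between sigmoids which holds along an arc of a trajectory holds on the affine space spanned by this arc.
\end{abstract}

\section{Introduction}

In this section, we describe our results informally, on the simplest model. The precise statements are Theorems \ref{th_main}, \ref{th_current}, \ref{th_obs} and \ref{th_relations}, in Section \ref{sect_defi}.

\topic{Synchrony in a given model}
A Hopfield network \cite{Hopfield} is an ODE of the form
\begin{equation}\label{hopfield}
\dot x_c=-a_cx_c+\sum_{j=1}^n w_{cj}\tanh x_j+b_c,\qquad c=1,\dots,n,
\end{equation}
with leaks $a_c>0$, real weights $w_{cj}$ and real biases $b_c$. Given a solution, let us give the same color to two cells when their signals are equal. This coloring is \emph{balanced} if cells of the same color have the same leak and bias, and receive the same total weight from each color. A balanced coloring defines an invariant subspace, so that the wiring explains the synchrony. To infer the wiring from observations, one needs the converse: is every synchrony explained in this way?

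Joly and Percie du Sert \cite{JP} showed that the answer is yes for a generic vector field among all those compatible with a graph. As they point out at the end of their article, a model with a prescribed form requires a separate study. Indeed, for a given $n$, the equations \eqref{hopfield} form a finite-dimensional family, which a generic set may miss entirely.

To see the difficulty, consider three cells $1$, $2$, $3$ of a network with activation function $\sigma$, and two other cells
\begin{equation}\label{example}
\dot x_4=-x_4+\sigma(x_1)+\sigma(x_3),\qquad \dot x_5=-x_5+\sigma(x_2)+b.
\end{equation}
The cells $4$ and $5$ can be synchronous exactly when $\sigma(x_1)+\sigma(x_3)=\sigma(x_2)+b$ along the solution. The network behind the cells $1$, $2$, $3$ may be arbitrarily large, and one may tune all its parameters and initial data in order to produce this identity. For $\sigma=\arctan$, one succeeds (see Section \ref{sect_sharp}). For $\sigma=\tanh$, we prove that it is impossible with three non-constant signals. More generally, the only identities come from constant cells, from equal cells, and from opposite cells, since $\tanh$ is odd.

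\begin{result}{\rm Moving cells are never synchronous by accident}

For every choice of the parameters and every solution of \eqref{hopfield}, the pattern formed by the relations $x_c\equiv\pm x_{c'}$ between non-constant cells is balanced, the weights being counted with the corresponding signs and the constant cells being absorbed in the biases.
\end{result}

Two constant cells may of course take the same value by accident. One scalar parameter is enough to remove these accidents, as well as the signs.

\begin{result}{\rm Finitely many exceptional currents}

Fix any network \eqref{hopfield} and add the same current $\beta$ to all the biases. Except for finitely many values of $\beta$, the synchrony pattern of every solution is balanced.
\end{result}

The full oscillation property and the description of phase shifts by symmetries follow, see Corollary \ref{coro_phase}.

\topic{What one neuron reveals}
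Since the first result has no exception, it applies to the disjoint union of two arbitrary networks. If a cell of the first one and a cell of the second one have the same signal, then their inputs must match, and so on upstream. Here is a special case of what we obtain.

\begin{result}{\rm One signal determines the network}

Consider a transitive (i.e. strongly connected) network \eqref{hopfield} with distinct leaks and any solution which is not an equilibrium. Record one cell during any open time interval. No Hopfield network with fewer cells produces this signal. A Hopfield network with $n$ cells which produces it has the same weights, leaks, biases and hidden signals, up to renumbering the cells and changing some $x_j$ into $-x_j$.
\end{result}

\topic{The method}
As nothing may be perturbed, transversality is of no use. We study instead the algebraic relations between the state and the exponentials $z_j=e^{2x_j}$ along one trajectory. They define a complex algebraic variety, which is invariant under the flow. By a theorem of Ax, this variety contains points where $z$ is fixed and the state is very large, unless the trajectory is essentially trivial. Starting from such points, the linear part of the equation dominates, provided that one follows a direction of complex time which avoids the poles of $\tanh$. A rescaling then shows that the relations between the $z_j$ are all multiplicative. The problem is thus reduced to the linear independence of sigmoids on an affine space, which is elementary.

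\topic{Previous works}
Balanced colorings were introduced in \cite{SGP,GST}. They describe the synchrony subspaces which are invariant for all the vector fields compatible with a network. Weighted and signed versions are studied in \cite{AD,NSS}. These works concern invariant subspaces, whereas we start from a single arc of a solution.

The rigidity conjectures \cite{GS} predict that a pattern of synchrony or of phase shifts which persists under all admissible perturbations is balanced. They were proved under additional assumptions in \cite{GRW,GRW2,Stewart}, and the link between phase shifts and symmetries of a quotient network is due to \cite{SP}. Generic results for all solutions were obtained in \cite{Joly} for networks without symmetry and in \cite{JP} in general. All these proofs perturb the vector field in a class much larger than any specific model. Our results do not contain the theorem of \cite{JP}, which concerns generic smooth vector fields. They give its conclusion for prescribed equations. In Section \ref{sect_explicit}, they also provide an explicit dense family of vector fields, on any transitive coupled cell network, for which this conclusion holds away from equilibria.

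The identification of neural networks has its own history. Feedforward $\tanh$ networks are determined by the function they compute, by results of Sussmann \cite{Sussmann}, Fefferman \cite{Fefferman} and Vla\v{c}i\'c and B\"olcskei \cite{VB}. Albertini and Sontag \cite{AS} proved that a recurrent network is determined, under genericity assumptions, by its response to all input signals. For autonomous networks, \cite{KN,Kimura} study the uniqueness of the parameters representing a given dynamical system on the space of visible units. We know of no earlier result using one signal of one trajectory, without input and without genericity.

Our main external tool is the theorem of Ax \cite{Ax}. Rescaling to obtain an entire curve is an idea of Brody \cite{Brody}, and dividing a variety by its stabilizer is classical in the theory of such curves, see \cite{Ochiai}. The use of two copies of a network comes from \cite{GRW2}.

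\section{Neural networks: definitions, notations and main results}\label{sect_defi}

\subsection{The models}

The functions $\tanh$ and $\exp$ act on vectors componentwise.

\begin{defi}\label{defi_network}
A {\bf sigmoidal ODE} is an equation on $\RR^N$ of the form
\begin{equation}\label{ode}
\dot u=Au+P(\tanh x),\qquad x=Cu+d\in\RR^n,
\end{equation}
where $A$ is an {\bf invertible} real matrix, $C$ is a real matrix, $d\in\RR^n$ and $P:\RR^n\to\RR^N$ is polynomial.

It is a {\bf neural network} if $P$ is affine, $P(y)=By+b$. In this case, the indices $c=1,\dots,n$ are the {\bf cells}, $x_c(\cdot)$ is the {\bf signal} of $c$, and the entries $G_{cj}(\cdot)$ of
$$G(t)=Ce^{tA}B$$
are the {\bf synaptic kernels}. We say that $j$ is an {\bf input} of $c$ if $G_{cj}\not\equiv0$, and that $j$ is {\bf upstream} of $c$ if $j=c$ or if a chain of inputs leads from $j$ to $c$.
\end{defi}

The vector field is analytic and grows at most linearly. Solutions are therefore global and analytic, and an identity between signals which holds on an open interval holds on $\RR$. Since $1/(1+e^{-x})=(1+\tanh(x/2))/2$, logistic sigmoids with arbitrary gains and thresholds are allowed. Here are some examples.
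\begin{itemize}
\item The Hopfield network \eqref{hopfield}, for which $u=x$ and $G_{cj}(t)=w_{cj}e^{-a_ct}$.
\item The Wilson--Cowan equations \cite{WC}, in their usual form without refractory factor: $\tau_c\dot u_c=-u_c+\tanh(\sum_jw_{cj}u_j+d_c)$. Here $G_{cj}(t)=w_{cj}\tau_j^{-1}e^{-t/\tau_j}$.
\item Neural mass models with synaptic filters of higher order, such as the Jansen--Rit model \cite{JR}.
\end{itemize}
One may add linear adaptation variables, linear electrical couplings, or a sinusoidal forcing generated by a harmonic oscillator, as long as $A$ remains invertible.

\subsection{Colorings and synchrony}\label{sect_colors}

Fix a solution of a neural network. A cell is {\bf at rest} if its signal is constant, and is {\bf moving} otherwise. Two moving cells have the same {\bf color} if $x_c\equiv\pm x_{c'}$. In each color $K$, we choose the signal $\xi_K$ of one cell as a reference, and we write $x_j=\varepsilon_j\xi_K$ with $\varepsilon_j=\pm1$ for $j\in K$. The total kernel from the color $K$ to a cell $c$ is
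$$G_{c,K}=\sum_{j\in K}\varepsilon_jG_{cj}.$$

\begin{defi}\label{defi_balanced}
The {\bf signed pattern} of the solution consists of the cells at rest, the colors and the signs. It is {\bf balanced} if, for every color $K$:
\begin{enumerate}[(i)]
\item $\varepsilon_cG_{c,K}\equiv\varepsilon_{c'}G_{c',K}$ whenever $c$ and $c'$ have the same color,
\item $G_{c,K}\equiv0$ whenever $c$ is at rest.
\end{enumerate}
\end{defi}

This property does not depend on the choice of the references.

\subsection{Main results}

\begin{theorem}\label{th_main}
The signed pattern of every solution of every neural network is balanced.
\end{theorem}

The next result also compares the cells at rest.

\begin{theorem}\label{th_current}
Fix any $a_c>0$, $w_{cj}\in\RR$ and $b_c\in\RR$. For all $\beta\in\RR$ outside a finite set, every solution of
\begin{equation}\label{hopfield_beta}
\dot x_c=-a_cx_c+\sum_{j}w_{cj}\tanh x_j+b_c+\beta,\qquad c=1,\dots,n,
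\end{equation}
has the following properties.
\begin{enumerate}[(i)]
\item There are no cells $c$, $c'$ with $x_c\equiv-x_{c'}$.
\item If $x_c\equiv x_{c'}$, then $a_c=a_{c'}$, $b_c=b_{c'}$ and $\sum_{j\in K}w_{cj}=\sum_{j\in K}w_{c'j}$ for every class $K$ of cells having equal signals, constant or not.
\end{enumerate}
\end{theorem}

To compare with \cite{JP}, take a network whose cells and arrows have types. Give distinct pairs $(a,b)$ to the cell types, and give weights which are linearly independent over $\QQ$ to the arrow types. Then (ii) says that synchronous cells have the same type and receive equally many arrows of each type from each class. This is the notion of balance of \cite{GST,JP}.

\begin{defi}
A neural network with a solution and an observed cell $o$ is {\bf reduced} if all its cells are moving, have distinct colors and are upstream of $o$.
\end{defi}

From the signal $x_o$, one cannot detect a cell which is not upstream of $o$, distinguish a cell at rest from a bias, or count the copies of a cell. We will see in Section \ref{sect_obs} that every Hopfield network in which $o$ moves can be reduced without changing $x_o$. Apart from the signs, there is no other ambiguity.

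\begin{theorem}\label{th_obs}
Consider two reduced neural networks, possibly of different sizes, with signals $x$, $\tilde x$ and observed cells $o$, $\tilde o$. Assume that $x_o=\tilde x_{\tilde o}$ on an open interval. Then there are a bijection $\varphi$ between their cells, with $\varphi(o)=\tilde o$, and signs $\varepsilon_c$ such that
$$\tilde x_{\varphi(c)}\equiv\varepsilon_cx_c\qquad\text{and}\qquad\tilde G_{\varphi(c)\varphi(j)}\equiv\varepsilon_c\varepsilon_jG_{cj}\qquad\text{for all }c,j.$$
If both are Hopfield networks, then $\tilde w_{\varphi(c)\varphi(j)}=\varepsilon_c\varepsilon_jw_{cj}$, $\tilde a_{\varphi(c)}=a_c$ and $\tilde b_{\varphi(c)}=\varepsilon_cb_c$.
\end{theorem}

These three theorems are proved in Section \ref{sect_sync}. They rely on the following one, which is proved in Section \ref{sect_relations}. The {\bf affine hull} of a curve is the smallest affine subspace containing it.

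\begin{theorem}\label{th_relations}
Let $u(\cdot)$ be a solution of a sigmoidal ODE and let $E\subset\RR^N$ be its affine hull. Let $\ell,\ell_1,\dots,\ell_k$ be real affine functions on $\RR^N$ and let $\Phi$ be a polynomial. If the identity
$$\ell(u)=\Phi\big(\tanh\ell_1(u),\dots,\tanh\ell_k(u)\big)$$
holds at $u=u(t)$ for all $t$ in an open interval, then both sides are constant on $E$.
\end{theorem}

\section{Transcendence tools}\label{sect_tools}

\subsection{Ax's theorem}

Analytic functions on an open interval form an integral domain. Hence the Zariski closure of an analytic curve in a complex affine variety is irreducible. Its function field is generated by the coordinates of the curve, and its dimension is the transcendence degree of this field over $\CC$, denoted by $\td$.

\begin{theorem}[Ax {\cite[Theorem 3]{Ax}}]\label{th_Ax}
Let $\phi_1,\dots,\phi_q$ be analytic functions on an open interval, and let $r$ be the dimension of their $\QQ$-linear span modulo constant functions. If $r\geq1$, then
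$$\td\CC(\phi_1,\dots,\phi_q,e^{\phi_1},\dots,e^{\phi_q})\geq r+1.$$
\end{theorem}

A rational linear relation modulo constants gives a multiplicative relation between the exponentials. Thus we also have
\begin{equation}\label{trivial_bound}
\td\CC(e^{\phi_1},\dots,e^{\phi_q})\leq r.
\end{equation}

\subsection{Algebraic tori}

Let $\TT=(\CC^*)^n$ and write $z^m=\prod_j z_j^{m_j}$ for $m\in\ZZ^n$. The connected algebraic subgroups of $\TT$, called subtori, are the groups
$$H_M=\{z\in\TT,\ z^m=1\text{ for all }m\in M\},$$
where $M$ is a subgroup of $\ZZ^n$ such that $\ZZ^n/M$ is torsion-free. There are countably many of them, and $\dim H_M=n-\operatorname{rank}M$.

\begin{lemma}\label{lemma_curve}
If $Q:\CC\to\CC^n$ is polynomial and $Q(0)=0$, then the Zariski closure of $\exp Q(\CC)$ in $\TT$ is a subtorus.
\end{lemma}
\begin{demo}
The curve lies in $H_M$, where $M=\{m,\ m\cdot Q\equiv0\}$. Exponentials of distinct polynomials vanishing at $0$ are linearly independent, since one of them dominates the others along a suitable ray. So, if $\sum\lambda_mz^m$ vanishes on the curve, the sum of the $\lambda_m$ over each class modulo $M$ is zero. Then $\sum\lambda_mz^m$ vanishes on $H_M$.
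\end{demo}

We let $\TT$ act on $\CC^p\times\TT$ by multiplication in the second factor.

\begin{lemma}\label{lemma_stab}
Let $W\subset\CC^p\times\TT$ be an irreducible closed subvariety and let $H$ be the identity component of its stabilizer in $\TT$. Every non-empty Zariski open subset of $W$ contains a point $\omega$ with the following property: any subtorus $H'$ such that $H'\omega\subset W$ is contained in $H$.
\end{lemma}
\begin{demo}
If $H'\not\subset H$, then $\{\omega\in W,\ H'\omega\subset W\}$ is a proper Zariski closed subset of $W$. An irreducible complex variety is not a countable union of such subsets.
\end{demo}

\subsection{Sigmoids on an affine space}

\begin{lemma}\label{lemma_hull}
Let $x(\cdot)$ be an analytic curve in $\RR^n$ such that the Zariski closure of $e^{2x(\cdot)}$ is a coset of a subtorus. If a polynomial $\Phi$ satisfies $\Phi(\tanh x)=0$ along the curve, then $\Phi(\tanh x)=0$ on its affine hull.
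\end{lemma}
\begin{demo}
Let $H_M$ be the subtorus. For $m\in M$, the function $m\cdot x$ is constant on the curve, hence on its affine hull. So $x\mapsto e^{2x}$ maps the hull into the coset. Since $\tanh x_j=(z_j-1)/(z_j+1)$ with $z_j=e^{2x_j}$, clearing the denominators turns the relation into a polynomial equation in $z$. This equation holds on the coset.
\end{demo}

The following lemma is due to Sussmann \cite{Sussmann}. We recall a short proof.

\begin{lemma}\label{lemma_Sussmann}
Let $\ell_1,\dots,\ell_k$ be non-constant affine functions on a real affine space, with $\ell_i\neq\pm\ell_j$ for $i\neq j$. Then $1,\tanh\ell_1,\dots,\tanh\ell_k$ are linearly independent.
\end{lemma}
\begin{demo}
After restricting to a generic line and changing signs, we may assume that $\ell_j(s)=\alpha_js+\gamma_j$, with $\alpha_j>0$ and distinct pairs $(\alpha_j,\gamma_j)$. A linear relation extends to complex $s$. Among the sigmoids with a non-zero coefficient, choose one for which $\alpha_j$ is maximal. It has a pole at $s=(i\pi/2-\gamma_j)/\alpha_j$, and none of the others has a pole there. This is a contradiction.
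\end{demo}

\section{A strategy for following large solutions in complex time}\label{sect_complex}

We first write \eqref{ode} as an algebraic ODE. Set $y_j(z)=(z_j-1)/(z_j+1)$ and
$$\Omega=\{(u,z)\in\CC^N\times\TT,\ z_j\neq-1\text{ for all }j\}.$$
On this affine variety, consider the regular vector field $\Dc$ given by
\begin{equation}\label{ode_complex}
\dot u=Au+P(y(z)),\qquad\dot z_j=2z_j\,\big(C(Au+P(y(z)))\big)_j.
\end{equation}
If $u(\cdot)$ solves \eqref{ode}, then $(u(\cdot),e^{2x(\cdot)})$ is an integral curve of $\Dc$.

We need to follow $\Dc$ from points $(U(\rho),\zeta)\in\Omega$, where $\zeta$ is fixed and $U$ is a $\CC^N$-valued function, meromorphic at $\rho=0$. In what follows, $\rho$ is real, positive and tends to $0$. We would like to neglect the term $P(y)$ during a short complex time. However, the signals may travel very far during this time, at different speeds, and may pass near many poles of $\tanh$.

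\step{Trick 1: Choosing a direction which avoids the poles.}
The idea is that the $k$-th pole only forbids a set of directions of size about $1/k$.

\begin{lemma}\label{lemma_rays}
Fix an integer $L\geq1$ and a set $\Pc=p_0+i\pi\ZZ$ which does not contain $0$. For $\delta>0$, $R\geq2$ and a polynomial $g$ of degree at most $L$ with $g(0)=0$, set
$$\Theta=\big\{\theta\in[0,2\pi),\ \exists r>0,\ |g(re^{i\theta})|<R\text{ and }\operatorname{dist}(g(re^{i\theta}),\Pc)<\delta\big\}.$$
The measure of $\Theta$ tends to $0$ when $\delta\log R\to0$, uniformly with respect to $g$.
\end{lemma}
\begin{demo}
We may assume that $\delta<|p|/2$ for all $p\in\Pc$, and then that $g\neq0$. Write $g'(t)=\lambda\prod_k(t-s_k)$ and fix $\eta\in(0,1)$. We discard the angles which are within $\eta$ of the argument of a non-zero root $s_k$. Their measure is at most $2L\eta$. If $t\neq0$ has one of the remaining arguments, then $|t-s_k|\geq\sin(\eta/2)(|t|+|s_k|)$ for all $k$. Integrating $g'$ from $0$ to $t$, we get
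\begin{equation}\label{eq_derivative}
|g(t)|\leq|t|\,|\lambda|\prod_k(|t|+|s_k|)\leq c_\eta|tg'(t)|,\qquad c_\eta=\sin(\eta/2)^{-L}.
\end{equation}
Assume moreover that $|g(t)|<R$ and $|g(t)-p|<\delta$ for some $p\in\Pc$. Then $|p|/2\leq|g(t)|$ and $|p|\leq2R$. Let $t_1,t_2,\dots$ be the roots of $g-p$. There are at most $L$ of them and none is zero. From $g'(t)/(g(t)-p)=\sum_k1/(t-t_k)$ and \eqref{eq_derivative}, one of these roots satisfies
$$|t-t_k|\leq L\frac{|g(t)-p|}{|g'(t)|}\leq\frac{2Lc_\eta\delta}{|p|}\,|t|.$$
(This is obvious if $g(t)=p$.) For small $\delta$, the argument of $t$ is therefore within $\pi Lc_\eta\delta/|p|$ of the argument of $t_k$. Summing over the roots and over $p$, we bound the measure of $\Theta$ by
$$2L\eta+2\pi L^2c_\eta\,\delta\sum_{p\in\Pc,\ |p|\leq2R}\frac1{|p|}.$$
The sum is $O(\log R)$ and $\eta$ is arbitrary.
\end{demo}

\step{Trick 2: Comparing with the linear flow.}
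Along a good direction, the nonlinearity grows at most like a small power of $1/\rho$. This is harmless on a short segment.

\begin{prop}\label{prop_shadow}
Let $U$ and $\zeta$ be as above, let $D\geq1$ bound the degree of $P$, and let $\alpha>0$ and $0<\kappa<\alpha/(D+1)$. For each small $\rho>0$, there is an angle $\theta_\rho$ such that the solution $(\hat u,\hat z)$ of \eqref{ode_complex} starting from $(U(\rho),\zeta)$ exists in $\Omega$ for the complex times $t=re^{i\theta_\rho}$, $0\leq r\leq\rho^\alpha$. Uniformly on this segment, as $\rho\to0$,
$$\hat u=e^{tA}U(\rho)+o(1),\qquad\hat z=\zeta\exp\big(2C(\hat u-U(\rho))\big),\qquad y(\hat z)=O(\rho^{-\kappa}).$$
\end{prop}
\begin{demo}
Choose $x^0\in\CC^n$ with $e^{2x^0}=\zeta$. No $x^0_j$ belongs to the set $\Pc_0=i\pi(\frac12+\ZZ)$ of the poles of $\tanh$. As long as the solution exists, \eqref{ode_complex} gives $\hat z=e^{2\hat x}$ and $y(\hat z)=\tanh\hat x$, where
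$$\hat x=x^0+C(\hat u-U(\rho)).$$
Let $\mu\geq0$ be such that $U(\rho)=O(\rho^{-\mu})$. Set $\delta=\rho^\kappa$ and $R=\rho^{-\mu-1}$, choose $L\geq1$ with $(L+1)\alpha-\mu>\kappa$, and put
$$g(t)=\sum_{k=1}^L\frac{t^k}{k!}CA^kU(\rho).$$
For small $\rho$ and $|t|\leq\rho^\alpha$, we have $|g_j(t)|<R$ and $C(e^{tA}-\Id)U(\rho)=g(t)+o(\delta)$. Since $\delta\log R\to0$, we may apply Lemma \ref{lemma_rays} to each $g_j$, with $\Pc=\Pc_0-x_j^0$. We obtain an angle $\theta_\rho$ such that, on the whole segment, all the $x_j^0+g_j(t)$ are at distance at least $\delta$ from $\Pc_0$.

Follow the solution along this segment, as long as all the $\hat x_j$ are at distance at least $\delta/2$ from $\Pc_0$. During this time, $\tanh\hat x=O(1/\delta)$, and Duhamel's formula yields
$$\hat u-e^{tA}U(\rho)=O(\rho^\alpha\delta^{-D})=o(\delta).$$
Hence $\hat x=x^0+g(t)+o(\delta)$, and the $\hat x_j$ actually stay at distance at least $3\delta/4$ from $\Pc_0$. For fixed small $\rho$, the solution also stays in a compact subset of $\Omega$. It therefore extends to the whole segment, with the same estimates.
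\end{demo}

\step{Trick 3: Rescaling the time.}
At a suitable scale, a linear image of the linear flow looks like a polynomial curve.

\begin{lemma}\label{lemma_rescale}
Let $S$ be a matrix with $N$ columns. For $k\geq1$, let $\mu_k$ be the order of the pole of $SA^kU$ at $0$, with $\mu_k=0$ if there is no pole. Assume that the $\mu_k$ are not all zero, and set $\alpha_*=\max_k\mu_k/k$. Let $0<\alpha\leq\alpha_*$ and $\nu=\max_k(\mu_k-k\alpha)$. Then $\nu=0$ if $\alpha=\alpha_*$ and $\nu>0$ otherwise. Moreover,
$$\rho^\nu S\big(e^{\rho^\alpha\tau A}-\Id\big)U(\rho)\longrightarrow Q(\tau)\qquad\text{uniformly for }|\tau|\leq1,$$
where $Q$ is a non-zero polynomial map with $Q(0)=0$.
\end{lemma}
\begin{demo}
The $\mu_k$ are bounded by the order $\mu$ of the pole of $U$. So both maxima are attained, and the claims on $\nu$ are clear. Expand the expression as $\sum_{k\geq1}\rho^{\nu+k\alpha}\tau^kSA^kU(\rho)/k!$. The sum of the terms with $k\alpha>\mu$ tends to $0$. Each of the finitely many other terms converges, and its limit is a non-zero multiple of $\tau^k$ exactly when $\mu_k-k\alpha=\nu$.
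\end{demo}

\section{The relations satisfied along a trajectory}\label{sect_relations}

\begin{demo}[Proof of Theorem \ref{th_relations}]
By adding rows to $C$ and $d$, without changing the ODE, we may assume that the $\ell_i(u)$ are among the $x_j$. The relation then reads $\ell(u(t))=\Phi(\tanh x(t))$, and it holds for all $t$.

Set $z(t)=e^{2x(t)}$ and let $Z$ be the Zariski closure of the curve $(u(\cdot),z(\cdot))$ in $\Omega$. If a regular function vanishes on this curve, so do all its derivatives along $\Dc$. By analyticity, a solution of \eqref{ode_complex} which starts in $Z$ stays in $Z$ along any segment of complex time on which it exists.

Let $\FF=\CC(z_1(\cdot),\dots,z_n(\cdot))$. We write linear forms on $\CC^N$ as rows, and we introduce the vector space
$$\Lambda=\{\lambda,\ \text{the function }\lambda A^ku(\cdot)\text{ is algebraic over }\FF\text{ for all }k\geq0\}.$$
We have $\Lambda A\subset\Lambda$. Since $A$ is invertible, $\Lambda A=\Lambda$, and thus
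\begin{equation}\label{eq_Lambda}
\lambda\notin\Lambda\quad\Longrightarrow\quad\lambda A^ku(\cdot)\text{ is transcendental over }\FF\text{ for some }k\geq1.
\end{equation}
Let $\pi:\CC^N\to\CC^p$ be a linear map whose rows form a basis of $\Lambda$. There is a matrix $A'$ such that $\pi A=A'\pi$. Let $W$ be the Zariski closure of the curve $(\pi u(\cdot),z(\cdot))$ in $\CC^p\times\TT$. The map $(u,z)\mapsto(\pi u,z)$ sends $Z$ into $W$, and the function field of $W$ is algebraic over $\FF$. Finally, let $H=H_M$ be the identity component of the stabilizer of $W$ in $\TT$. We are going to show that $W$ is a single orbit of $H$.

\step{Step 1: Large initial data in $Z$.}
Let $\lambda\notin\Lambda$. We claim that, for every $(v,\zeta)$ in a non-empty Zariski open subset of $W$, there is a function $U$, meromorphic at $0$, such that
\begin{equation}\label{eq_U}
(U(\rho),\zeta)\in Z,\qquad\pi U(\rho)=v,\qquad\lambda A^kU\text{ has a pole at $0$ for some }k\geq1.
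\end{equation}
Take $k$ as in \eqref{eq_Lambda}. The map $(u,z)\mapsto(\pi u,z,\lambda A^ku)$ from $Z$ to $W\times\CC$ is dominant, so its image contains a non-empty Zariski open set. For $(v,\zeta)$ in the projection of this open set, $\lambda A^ku$ takes infinitely many values on the algebraic set $\{u,\ (u,\zeta)\in Z,\ \pi u=v\}$. This set therefore contains an irreducible algebraic curve on which $\lambda A^ku$ is not constant. This function has a pole on the smooth projective model of the curve, and a local parameter $\rho$ at the pole provides $U$.

\step{Step 2: For every $m\in M$, the form $mC$ belongs to $\Lambda$.}
Let $\Pi$ be the $q\times n$ matrix whose rows $m_1,\dots,m_q$ form a basis of $M$, and let $\Sigma$ be a right inverse of $\Pi$. Note that $\exp(\ker\Pi)\subset H$. Assume by contradiction that a row $\lambda$ of $\Pi C$ is not in $\Lambda$. In the open set of Step 1, choose a point $\omega=(v,\zeta)$ as in Lemma \ref{lemma_stab}, and let $U$ satisfy \eqref{eq_U}.

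We apply Lemma \ref{lemma_rescale} with $S=2\Pi C$ and $\alpha=\alpha_*$, so that $\nu=0$. We get a non-zero polynomial $Q:\CC\to\CC^q$ with $Q(0)=0$. We also apply Proposition \ref{prop_shadow} with this $\alpha$, and we let $\rho\to0$ along a sequence for which $\theta_\rho$ converges to some $\theta$. Fix $s\in[0,1]$ and consider the point $(\hat u,\hat z)\in Z$ reached at the time $t=\rho^\alpha se^{i\theta_\rho}$. We have $\hat z=\zeta\exp\xi$ with $\xi=2C(\hat u-U(\rho))$, and
$$\pi\hat u=e^{tA'}v+o(1)\longrightarrow v,\qquad\Pi\xi\longrightarrow Q(se^{i\theta}).$$
The vector $\xi$ itself may be unbounded. But $\xi-\Sigma\Pi\xi\in\ker\Pi$ and $W$ is invariant under $H$, so $(\pi\hat u,\zeta\exp(\Sigma\Pi\xi))\in W$. Passing to the limit, we obtain
$$\big(v,\zeta\exp(\Sigma Q(\tau))\big)\in W$$
for all $\tau\in[0,e^{i\theta}]$, hence for all $\tau\in\CC$ by analytic continuation. By Lemma \ref{lemma_curve}, the Zariski closure of $\exp(\Sigma Q(\CC))$ is a subtorus $H'$, and $H'\omega\subset W$. The choice of $\omega$ gives $H'\subset H$. This means that $\exp Q(\tau)=\exp(\Pi\Sigma Q(\tau))=(1,\dots,1)$ for all $\tau$. Thus $Q$ is constant, which is a contradiction.

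\step{Step 3: The variety $W$ is one orbit of $H$.}
Complete $m_1,\dots,m_q$ into a basis $m_1,\dots,m_n$ of $\ZZ^n$ and use the $z^{m_i}$ as coordinates on $\TT$. The group $H$ fixes the first $q$ coordinates and acts transitively on the others. Hence $W=W_0\times(\CC^*)^{n-q}$, where $W_0$ is the Zariski closure of the curve
$$\big(\pi u,e^{\phi_1},\dots,e^{\phi_q}\big),\qquad\phi_i=2m_i\cdot x.$$
Let $r$ be the dimension of the $\QQ$-span of $\phi_1,\dots,\phi_q$ modulo constants. By \eqref{trivial_bound},
$$\dim W_0+n-q=\dim W=\td\FF\leq r+n-q.$$
By Step 2, each $\phi_i$ is an affine function of $\pi u$. Therefore
$$\td\CC(\phi_1,\dots,\phi_q,e^{\phi_1},\dots,e^{\phi_q})\leq\dim W_0\leq r.$$
Theorem \ref{th_Ax} forces $r=0$, so $W_0$ is a point. We have proved that:
\begin{enumerate}[(a)]
\item every form of $\Lambda$ is constant along $u(\cdot)$,
\item the Zariski closure of $z(\cdot)$ is a coset of $H$.
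\end{enumerate}

\step{Step 4: The linear part $\lambda$ of $\ell$ belongs to $\Lambda$.}
The identity $\ell(u)=\Phi(y(z))$ holds on the curve, hence on $Z$. Assume that $\lambda\notin\Lambda$ and take $U$ and $\zeta$ as in \eqref{eq_U}. Lemma \ref{lemma_rescale}, with $S=\lambda$ and $\alpha=\alpha_*/2$, gives $\nu>0$ and a non-zero polynomial $Q$. Apply Proposition \ref{prop_shadow} with $\kappa$ so small that $\kappa\deg\Phi<\nu$. Along the segment,
$$\lambda(e^{tA}-\Id)U(\rho)=\ell(\hat u)-\ell(U(\rho))+o(1)=\Phi(y(\hat z))-\Phi(y(\zeta))+o(1)=o(\rho^{-\nu}).$$
Taking again a sequence for which $\theta_\rho$ converges, we find that $Q$ vanishes on a segment. This is a contradiction.

\step{Step 5: Conclusion.}
By Step 4 and (a), $\ell$ is constant along $u(\cdot)$, hence on $E$. So $\Phi(\tanh x)$ is constant along the solution. By (b) and Lemma \ref{lemma_hull}, it is constant on the affine hull of $x(\cdot)$, which is $CE+d$.
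\end{demo}

Property (b) is an analogue of the Lindemann--Weierstrass theorem: signals which are linearly independent over $\QQ$ modulo constants have algebraically independent exponentials. In the applications, we use Theorem \ref{th_relations} in the following form.

\begin{coro}\label{coro_indep}
Let $u(\cdot)$ be a solution of a sigmoidal ODE and let $\ell,\ell_1,\dots,\ell_k$ be real affine functions. Assume that the functions $\ell_i(u(\cdot))$ are non-constant and pairwise distinct up to sign. If
$$\ell(u(\cdot))+\sum_i\lambda_i\tanh\ell_i(u(\cdot))\equiv0$$
for some real numbers $\lambda_i$, then all the $\lambda_i$ vanish and $\ell(u(\cdot))\equiv0$.
\end{coro}
\begin{demo}
By Theorem \ref{th_relations}, $\sum_i\lambda_i\tanh\ell_i$ is constant on $E$. Apply Lemma \ref{lemma_Sussmann} to the restrictions of the $\ell_i$ to $E$.
\end{demo}

\section{Synchrony and observation}\label{sect_sync}

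\subsection{The moving cells}

\begin{demo}[Proof of Theorem \ref{th_main}]
For each color $K$, let $\chi_K\in\RR^n$ have the entries $\varepsilon_j$ for $j\in K$ and $0$ elsewhere. Let $\Delta$ be the span of the $\chi_K$, and let $E_0$ be the span of the vectors $u(t)-u(0)$. We have $CE_0\subset\Delta$, and $\tanh x(t)-\sum_K\chi_K\tanh\xi_K(t)$ is constant.

Let $\lambda$ be a real linear form vanishing on $E_0$. Differentiating $\lambda u(t)$, we get
$$\lambda Au(t)+\sum_K(\lambda B\chi_K)\tanh\xi_K(t)+\text{constant}=0.$$
By Corollary \ref{coro_indep}, $\lambda B\chi_K=0$ for all $K$, and $\lambda A$ vanishes on $E_0$. Thus $B\Delta\subset E_0$ and $AE_0\subset E_0$. It follows that $G(t)\chi_K=Ce^{tA}B\chi_K$ belongs to $\Delta$ for all $t$. The entry $c$ of this vector is $G_{c,K}(t)$, so this is exactly Definition \ref{defi_balanced}.
\end{demo}

For a solution of a Hopfield network, we define the total weights and the effective biases by
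$$w_{c,K}=\sum_{j\in K}\varepsilon_jw_{cj},\qquad b_c^*=b_c+\sum_{j\text{ at rest}}w_{cj}\tanh x_j,$$
so that
\begin{equation}\label{eq_quotient}
\dot x_c=-a_cx_c+\sum_Kw_{c,K}\tanh\xi_K+b_c^*.
\end{equation}

\begin{prop}\label{prop_hopfield}
Every solution of \eqref{hopfield} has the following properties.
\begin{enumerate}[(i)]
\item If $c$ and $c'$ are moving and $x_c\equiv\varepsilon x_{c'}$ with $\varepsilon=\pm1$, then $a_c=a_{c'}$, $b_c^*=\varepsilon b_{c'}^*$ and $w_{c,K}=\varepsilon w_{c',K}$ for every color $K$.
\item If $c$ is at rest, then $a_cx_c=b_c^*$ and $w_{c,K}=0$ for every color $K$.
\end{enumerate}
\end{prop}
\begin{demo}
In case (i), subtracting the two equations \eqref{eq_quotient} gives
$$(a_{c'}-a_c)x_c+b_c^*-\varepsilon b_{c'}^*+\sum_K(w_{c,K}-\varepsilon w_{c',K})\tanh\xi_K\equiv0.$$
We apply Corollary \ref{coro_indep} and use that $x_c$ is not constant. In case (ii), we apply it directly to \eqref{eq_quotient}.
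\end{demo}

\subsection{The cells at rest}

To treat the cells at rest, we let the current $\beta$ play the role of the time. We use the following consequence of the o-minimality of the real exponential field \cite{Wilkie} and of analytic cell decomposition \cite{DM}. If a subset of $\RR^s\times\RR$ is defined by finitely many equations and inequalities which are polynomial in the coordinates and their exponentials, and if its projection on the last factor is infinite, then it contains the graph of an analytic map defined on an open interval of this factor.

\begin{lemma}\label{lemma_static}
Fix a set $S$ of cells, a partition of $S$, and real numbers $(\lambda_j)_{j\in S}$, $\mu$ and $\nu$. Assume that, for infinitely many $\beta$, there is $x\in\RR^S$ whose classes of equal coordinates form the given partition, and which satisfies
\begin{gather}
a_cx_c=\sum_{j\in S}w_{cj}\tanh x_j+b_c+\beta\qquad\text{for all }c\in S,\label{eq_static}\\
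\sum_{j\in S}\lambda_j\tanh x_j+\mu\beta+\nu=0.\label{eq_extra}
\end{gather}
Then $\mu=\nu=0$ and $\sum_{j\in K}\lambda_j=0$ for each class $K$ of the partition.
\end{lemma}
\begin{demo}
This is clear if $S$ is empty. Otherwise, there is an analytic branch $\beta\mapsto x(\beta)$ of such points, which is not constant because of \eqref{eq_static}. Let $r\geq1$ be the dimension of the $\QQ$-span of its coordinates modulo constants, and let $\FF$ be the field generated over $\CC$ by the functions $e^{2x_j(\beta)}$. By \eqref{eq_static},
\begin{equation}\label{eq_static2}
x_c-\beta/a_c\in\FF\qquad\text{for all }c\in S.
\end{equation}
So Theorem \ref{th_Ax} gives $\td\FF(\beta)\geq r+1$, whereas $\td\FF\leq r$ by \eqref{trivial_bound}. Hence $\td\FF=r$ and $\beta\notin\FF$.

Since $\beta\notin\FF$, \eqref{eq_extra} implies $\mu=0$. For the same reason, \eqref{eq_static2} and the positivity of the leaks show that no $x_c$ and no $x_c+x_{c'}$ is constant along the branch.

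The Zariski closure of $e^{2x(\cdot)}$ has dimension $r$. It lies in a coset of $H_M$, where $M=\{m\in\ZZ^S,\ m\cdot x\text{ is constant}\}$. This coset is irreducible and has dimension $r$, so they are equal. By Lemma \ref{lemma_hull}, the relation $\sum\lambda_j\tanh x_j+\nu=0$ holds on the affine hull of the branch. We group its terms by classes and apply Lemma \ref{lemma_Sussmann}.
\end{demo}

\begin{demo}[Proof of Theorem \ref{th_current}]
Consider a solution of \eqref{hopfield_beta} with $x_c\equiv\varepsilon x_{c'}$, where $\varepsilon=\pm1$ and possibly $c=c'$. Let $S$ be the set of the cells at rest, partitioned according to their values. By Proposition \ref{prop_hopfield}(ii), these values satisfy \eqref{eq_static}. Whether $c$ and $c'$ are moving or at rest, the same proposition gives $b_c^*/a_c=\varepsilon b_{c'}^*/a_{c'}$, where the effective biases now include $\beta$. This is a relation \eqref{eq_extra} with
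$$\lambda_j=\frac{w_{cj}}{a_c}-\varepsilon\frac{w_{c'j}}{a_{c'}},\qquad\mu=\frac1{a_c}-\frac\varepsilon{a_{c'}},\qquad\nu=\frac{b_c}{a_c}-\varepsilon\frac{b_{c'}}{a_{c'}}.$$
There are finitely many choices of $S$, of its partition, and of $(c,c',\varepsilon)$. Each choice for which the conclusion of Lemma \ref{lemma_static} is false occurs for finitely many $\beta$ only. We exclude all these values.

For any other $\beta$, the equality $\mu=0$ gives $\varepsilon=1$ and $a_c=a_{c'}$. In particular (i) holds, and all the signs $\varepsilon_j$ are equal to $1$. Next, $\nu=0$ gives $b_c=b_{c'}$, and the condition on the $\lambda_j$ gives the equality of the total weights coming from each class at rest. For the moving classes, this equality is contained in Proposition \ref{prop_hopfield}.
\end{demo}

\subsection{Observation of one cell}\label{sect_obs}

Consider a solution of a Hopfield network and a moving cell $o$, chosen as the reference of its color. By \eqref{eq_quotient}, the reference signals $\xi_K$ solve a Hopfield network with one cell for each color, which we call the {\bf quotient network}. Removing its cells which are not upstream of $o$ yields a reduced network with the same signal $x_o$. Theorem \ref{th_obs} shows that the result only depends on this signal. It is therefore the unique smallest Hopfield network producing $x_o$, up to numbering and signs.

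\medskip

\begin{demo}[Proof of Theorem \ref{th_obs}]
The disjoint union of the two networks is a neural network, whose matrix of kernels is block diagonal. All its cells are moving, and each color contains at most one cell of each network. We say that a cell is matched if its color contains two cells. For a matched cell $c$ of the first network, we write $\tilde x_{\varphi(c)}=\varepsilon_cx_c$.

Let $c$ be matched. We apply Theorem \ref{th_main} to the cells $c$ and $\varphi(c)$. If $j$ is an unmatched cell of the first network, the total kernel from the color $\{j\}$ to $\varphi(c)$ is zero, so $G_{cj}\equiv0$. Hence all the inputs of $c$ are matched, and the same holds for $\varphi(c)$. Since $o$ and $\tilde o$ are matched and the networks are reduced, all the cells are matched and $\varphi$ is a bijection. The balance condition for the color $\{j,\varphi(j)\}$ now reads $G_{cj}=\varepsilon_c\varepsilon_j\tilde G_{\varphi(c)\varphi(j)}$.

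For Hopfield networks, the weights are the values of the kernels at $t=0$. Subtracting the equations of $x_c$ and of $\varepsilon_c\tilde x_{\varphi(c)}$ then leaves $(\tilde a_{\varphi(c)}-a_c)x_c+b_c-\varepsilon_c\tilde b_{\varphi(c)}\equiv0$, and $x_c$ is not constant.
\end{demo}

Let us justify the third result of the introduction. If the leaks are distinct, Proposition \ref{prop_hopfield}(i) shows that each color consists of one cell. By (ii), a cell at rest then has no moving input. If the network is transitive and the solution is not an equilibrium, all the cells are moving. The network is thus reduced, whichever cell is observed.

\section{Further results and discussions}

\subsection{Full oscillation and phase shifts}

The conclusions of the full oscillation and rigid phase conjectures hold in the following form, with no assumption of rigidity, hyperbolicity or periodicity.

\begin{coro}\label{coro_phase}
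Consider a transitive network \eqref{hopfield_beta}. Assume that, for each cell, no non-empty set of inputs has total weight zero (for instance, all the non-zero weights have the same sign). For all but finitely many $\beta$, every solution which is not an equilibrium has the following properties.
\begin{enumerate}[(i)]
\item No cell is constant on an open interval.
\item If $x_c(t+\theta)=x_{c'}(t)$ on an open interval, then the shift by $\theta$ permutes the signals, and this permutation preserves the weights, leaks and biases of the quotient network. In particular, the solution is periodic if $\theta\neq0$.
\end{enumerate}
\end{coro}
\begin{demo}
We exclude the values of $\beta$ given by Theorem \ref{th_current} for the union of two copies of the network. Then no signal of a solution is opposite to a signal of the same or of another solution. By Proposition \ref{prop_hopfield}(ii) and the assumption on the weights, a cell at rest has no moving input. Transitivity gives (i).

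The same assumption shows that the quotient network is transitive. It is thus reduced from any of its cells. We apply Theorem \ref{th_obs} to its solutions $\xi(\cdot)$ and $\xi(\cdot+\theta)$, observed in the colors of $c'$ and $c$. All the signs are equal to $1$, which gives the permutation. Since it has finite order, the solution is periodic when $\theta\neq0$.
\end{demo}

\subsection{Finitely many measurements}

Sontag \cite[Theorem 2]{Sontag} proved the following. Let $h(\lambda,t)$ be a real analytic function, where $\lambda$ belongs to a connected analytic manifold of dimension $r$ and $t$ to an open interval $J$. For almost every choice of $2r+1$ times in $J$, any two functions $h(\lambda,\cdot)$ and $h(\lambda',\cdot)$ which agree at these times agree on $J$.

A Hopfield network with $n$ cells and its initial state depend on $r=n^2+3n$ parameters, and smaller networks are included by adding isolated cells. Together with Theorem \ref{th_obs}, this shows that $2n^2+6n+1$ exact samples of one non-constant signal determine the reduced network, among all Hopfield networks with at most $n$ cells. Almost every choice of times works, for all these networks and all their solutions at once.

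\subsection{Explicit vector fields on any coupled cell network}\label{sect_explicit}

We now return to the framework of \cite{GST,JP}. The cells and arrows have types, and each cell has a state $x_c\in\RR^{d_c}$. Two cells are in the same input class if they have the same type and receive equally many arrows of each type. To each class are attached a space $\RR^m$ and a finite group $\Gamma$ acting linearly on it. The vector $p_c(x)\in\RR^m$ lists the state of $c$ and the states at the tails of its input arrows, and $\Gamma$ permutes the arrows of equal types. An admissible vector field is given by $f_c(x)=h(p_c(x))$, with one $\Gamma$-invariant map $h$ for each class. The synchrony pattern of a solution is balanced if $x_c\equiv x_{c'}$ implies that $c$ and $c'$ are in the same class and that $p_c(x)\equiv\gamma p_{c'}(x)$ for some $\gamma\in\Gamma$.

For each class, choose an integer $s>(2|\Gamma|+1)m$, vectors $v_1,\dots,v_s\in\RR^{d_c}$ and affine functions $\ell_1,\dots,\ell_s$ on $\RR^m$. We obtain an admissible vector field by setting
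\begin{equation}\label{eq_explicit}
f_c(x)=-x_c+\sum_{k=1}^sv_k\sum_{\gamma\in\Gamma}\tanh\ell_k(\gamma p_c(x)).
\end{equation}

\begin{prop}\label{prop_explicit}
Assume that, in each class, any $m+1$ of the $\ell_k$ are linearly independent. Assume also that the first coordinates of the $v_k$, taken over all the classes, are linearly independent over $\QQ$. Let $x(\cdot)$ solve $\dot x=f(x)$, and let $c$ be a cell such that $p_c(x(\cdot))$ is not constant. Then $x_c$ is not constant. Moreover, if $x_c\equiv x_{c'}$, then $c'$ is in the class of $c$ and $p_c(x)\equiv\gamma p_{c'}(x)$ for some $\gamma\in\Gamma$.

In particular, on a transitive network, every solution which is not an equilibrium has no constant cell and has a balanced synchrony pattern.
\end{prop}
\begin{demo}
The ODE is sigmoidal, with $A=-\Id$. We write $p_c$ for $p_c(x(\cdot))$. Assume that $x_c\equiv x_{c'}$ and consider the first coordinate of the identity $f_c(x)-f_{c'}(x)\equiv0$. Group the sigmoids whose arguments are non-constant and equal up to sign. By Corollary \ref{coro_indep}, the signed sum of the coefficients in each group vanishes. By rational independence, a term can only be cancelled by terms carrying the same vector $v_k$. Hence, for each $k$, one of the following properties holds with $\ell=\ell_k$:
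\begin{enumerate}[1)]
\item $\ell(p_c)$ is constant,
\item $\ell(p_c)+\ell(\gamma p_c)\equiv0$ for some $\gamma$,
\item $c'$ is in the class of $c$ and $\ell(p_c)\equiv\ell(\gamma p_{c'})$ for some $\gamma$.
\end{enumerate}
Counting the choices of $\gamma$, there are $2|\Gamma|+1$ possibilities, so one of them occurs for $m+1$ values of $k$. It is a linear condition on $\ell$, and it therefore holds for all affine functions $\ell$. Case 1) contradicts our assumption, and case 2) fails for $\ell=1$. Case 3) is the claim.

If $x_c$ were constant, the same argument applied to $f_c(x)\equiv0$ would leave only the cases 1) and 2), which are impossible. So the inputs of a constant cell are constant, and the last statement follows.
\end{demo}

Sums $\sum v_k\tanh\ell_k$ approximate any $\mathcal C^r$ map in the $\mathcal C^r$ sense on compact sets, see \cite{Hornik}. One may average over $\Gamma$, add small terms and slightly move the coefficients. Thus the vector fields of Proposition \ref{prop_explicit} are dense, for this convergence, among all the admissible ones.

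\subsection{About the assumptions}\label{sect_sharp}

\step{The activation function matters.}
The functions $x_1=e^{-t}+\frac12$, $x_2=e^{-t}-\frac12$ and $x_3=e^{-2t}+\frac34$ are the signals of three leaky cells without inputs. Since $x_1-x_2=1$ and $1+x_1x_2=x_3>0$, we have
$$\arctan x_1+\arctan x_3=\arctan x_2+\frac\pi2.$$
So the network \eqref{example}, with $\sigma=\arctan$ and $b=\pi/2$, has an unbalanced synchrony $x_4\equiv x_5$ between moving cells. Theorem \ref{th_main} is thus false for a sigmoid which is analytic, odd, bounded and increasing.

\step{The matrix $A$ must be invertible.}
Consider two cells without leak, $\dot x_1=1-\tanh x_2$ and $\dot x_2=1-\tanh x_1$. The ratio $(1+\tanh x_1)/(1+\tanh x_2)$ is conserved, and we choose it equal to $2$. Then $x_1$ and $x_2$ are increasing and distinct, and $\tanh x_1=2\tanh x_2+1$. Two further cells $\dot x_3=-x_3+\tanh x_1$ and $\dot x_4=-x_4+2\tanh x_2+1$ can be synchronous, and this pattern is not balanced.

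\step{Exceptional currents exist.}
The cells $\dot x_1=-x_1+\beta$ and $\dot x_2=-2x_2+1+\beta$ have the same equilibrium value when $\beta=1$.

\step{What is not proved.}
Theorem \ref{th_obs} is a uniqueness result for exact data. It provides neither a stability estimate nor an algorithm. Also, our proof needs the nonlinearity to be negligible at large states, away from its poles. It does not cover the models in which a sigmoid multiplies a state variable, such as conductance-based neurons, nor those with polynomial internal dynamics, such as the FitzHugh--Nagumo equations. We do not know whether moving cells can be synchronous by accident in these models.

\end{document}
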